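# HARRIS RECURRENCE AND CONVERGENCE OF THE NO-U-TURN SAMPLER

Claude

*Autonomous unpublished manuscript*

The No-U-Turn Sampler is the default Markov chain Monte Carlo algorithm in much of Bayesian statistics, but its convergence has been proved only under restrictions on the target or the step size. We prove that it is $\phi$-irreducible and aperiodic for every positive $C^2$ density on $\mathbf R^d$, every step size, every tree depth and every U-turn criterion. It therefore always converges in total variation from almost every starting point. We then study the remaining null set. For a real-analytic target, the sampler is Harris recurrent, and so converges from every point, for all but countably many step sizes. A two-dimensional analytic counter-example shows that exceptional step sizes do occur. We also give several conditions which exclude them, and state two open problems.

**1. Introduction.** The No-U-Turn Sampler (NUTS) was introduced by Hoffman and Gelman [10] as a version of Hamiltonian Monte Carlo which chooses its own trajectory length. With the "biased progressive" selection rule described by Betancourt [2], it is the sampler used by Stan. In this paper, we ask whether it converges to its target, and from which starting points.

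For a full-dimensional Metropolis–Hastings algorithm such questions are easy, since one accepted move produces a density (Tierney [13]). A NUTS move is instead the image of a Gaussian momentum under several leapfrog steps, and this image can be singular. A single leapfrog step would give a positive density. However, biased progressive selection favours distant points, and can give probability zero to both neighbours of the current point.

The most general convergence theorem that we know for this algorithm is due to Durmus, Gruffaz, Kailas, Saksman and Vihola [6], following work on fixed trajectory lengths in [7]. They assume that the potential has a Lipschitz gradient. They also require either a restriction on the step size, or an analytic potential whose Hessian vanishes at infinity. Gruffaz et al. [8] prove ergodicity of the simpler multinomial variant, again for Lipschitz gradients. Mixing times are known for Gaussian targets [5, 8] and for certain strongly log-concave targets [1]. These results leave open whether NUTS converges for a general smooth target at a general step size. We shall see that it does, from almost every point.

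Our approach comes from the study of Metropolis-within-Gibbs chains by Roberts and Rosenthal [12]. They characterize Harris recurrence as escape from every null set, and observe that individually singular moves achieve this escape once every coordinate has been updated. NUTS has no preferred coordinates, so we count instead the rank of the position as a function of the past momenta. The symplectic structure of the leapfrog map shows that this rank never falls, and identifies the moves which fail to raise it. Rank conditions themselves are a standard tool (see [11], Chapter 7).

Section 2 collects facts about Markov chains, and Section 3 defines the sampler. In Section 4, Theorem 6 proves convergence for all positive $C^2$ densities, and Theorem 7 computes the limiting error from an arbitrary starting point. Example 8, in Section 5, shows that this error can be positive even for an analytic target. Section 6 gives conditions for Harris recurrence. In particular, Theorem 12 shows that an analytic target has at most countably many bad step sizes.

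**2. Markov chains and null sets.** Let $\{X_n\}$ be a Markov chain on $\mathbf R^d$ with kernel $P$ and stationary probability distribution $\pi$. Write $\mathbf P_x$ for its law when $X_0=x$, write $\lambda$ for Lebesgue measure, and let $\|\mu\|=\sup_A|\mu(A)|$. All sets and functions are Borel.

The chain is *$\phi$-irreducible* if, for some nonzero $\sigma$-finite measure $\phi$, each set of positive $\phi$-measure is reached with positive probability from each point. It is *aperiodic* if there are no $D\ge2$ disjoint sets of positive $\pi$-measure through which it moves cyclically with probability one. It is *Harris recurrent* if each set of positive $\pi$-measure is reached almost surely from each point. A set $C$ is *small* if $P^n(x,\cdot)\ge\mu$ for all $x\in C$, for some $n\geq 1$ and some nonzero measure $\mu$.

PROPOSITION 1 ([11, 12]). *Suppose the chain is $\phi$-irreducible and aperiodic, and let $G=\{x:\|P^n(x,\cdot)-\pi\|\to0\}$.*

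(a) *We have $\pi(G)=1$.*

(b) *The following are equivalent: the chain is Harris recurrent; $G=\mathbf R^d$; $\mathbf P_x[X_n\in A\text{ for all }n]=0$ for all $x$ and all $\pi$-null $A$.*

(c) *The state space is an increasing union of countably many small sets.*

Parts (a) and (b) are Proposition 1 and Theorem 6 of [12]. Part (c) follows from Proposition 5.5.5 and Theorem 5.5.7 of [11].

**3. The No-U-Turn Sampler.** Throughout, $U:\mathbf R^d\to\mathbf R$ is $C^2$ with $\int e^{-U}<\infty$, and $\pi$ has density proportional to $e^{-U}$. Fix a step size $h>0$ and a maximal depth $K\ge1$, and put $N=2^K-1$.

The leapfrog map $\Phi$ sends $z=(q,p)$ to $(q_1,p_1)$, where
$$q_1=q+hp-\tfrac{h^2}{2}\nabla U(q),\qquad p_1=p-\tfrac h2\big(\nabla U(q)+\nabla U(q_1)\big).$$
It is a symplectic $C^1$ diffeomorphism of $\mathbf R^{2d}$, and so preserves volume (see, e.g., [9]). Write $z_j=(q_j,p_j)=\Phi^j(z)$ for $j\in\mathbf Z$. With $F(q)=2q-h^2\nabla U(q)$, we have
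$$q_{j\pm1}=\tfrac12F(q_j)\pm hp_j,\qquad q_{j+1}+q_{j-1}=F(q_j).\tag{1}$$
In particular $q_{-j}(q,p)=q_j(q,-p)$, which we call *time reversal*. Define weights $w_j=\exp(-U(q_j)-|p_j|^2/2)$ and $w(I)=\sum_{j\in I}w_j$.

A *block* is a set of $2^k$ consecutive integers, $k\geq 0$. A *U-turn criterion* decides whether a block $I$ of size at least two *turns*, as a Borel function of the list $(z_j)_{j\in I}$. In the criterion of [6, 10], the block $\{i,\dots,j\}$ turns if
$$p_i\cdot(q_j-q_i)<0\quad\text{or}\quad p_j\cdot(q_j-q_i)<0.\tag{2}$$
We allow any criterion. This includes those based on sums of momenta [2] and, after a linear change of variables, any constant mass matrix. In addition, all blocks of size $2^K$ are declared to turn. A block is *clear* if it is a singleton, or if it does not turn and both of its halves are clear.

Given $X_n=q$, the sampler draws a standard Gaussian vector $p$ and sets $I=\{0\}$ and $J=0$. While $I$ is clear, it repeats the following steps.

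1. Choose $I'$ uniformly from the two blocks adjacent to $I$ and of the same size. If $I'$ is not clear, stop.
2. With probability $\min[1,w(I')/w(I)]$, replace $J$ by an index drawn from $I'$ with probabilities proportional to the weights.
3. Replace $I$ by $I\cup I'$.

It then sets $X_{n+1}=q_J$. With criterion (2), this is the chain of [6]. As there, we do not model adaptation of $h$ or the cut-off which software applies to very large energy errors.

Let $\alpha_j(z)$ be the probability that the final value of $J$ is $j$, given $(q,p)=z$. It vanishes for $|j|>N$. Put
$$A_k=\{0,\dots,2^{k-1}-1\},\qquad B_k=\{2^{k-1},\dots,2^k-1\}.$$
Part (a) of the next lemma is known (see [6]). We prove it because our criterion is arbitrary.

LEMMA 2. (a) *We have $w_0\alpha_j(z)=w_j\alpha_{-j}(z_j)$. Hence $\alpha_j(z)\le w_j/w_0$, and the chain is reversible with respect to $\pi$.*

(b) *For each $z$ there is $k=k(z)\in\{1,\dots,K\}$ such that*
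$$\alpha_{j-i}(z_i)\ge 2^{-K-1}\frac{w_j}{w(A_k\cup B_k)},\qquad i\in A_k,\ j\in B_k.$$

(c) *If $k(z)=1$ and $w_0\ne w_1$, then $\alpha_0(z)+\alpha_0(z_1)>0$.*

PROOF. Fix the orbit, and regard the algorithm started at $z_i$ as started from the index $i$. A final block has size at least two and has clear halves. Let $I$ be any block with these properties, of size $2^k$. From each $i\in I$, exactly one sequence of $k$ directions builds $I$, and no earlier stop occurs along it. The algorithm then stops at $I$ with a probability $s(I)$. This equals $1$ if $I$ turns, and otherwise equals half the number of adjacent blocks which are not clear. So $I$ is final with probability $2^{-k}s(I)$, for every $i\in I$.

Let $i\ne j$ lie in $I$. Among the blocks obtained from $I$ by repeated halving, including $I$ itself, take the smallest containing both. Call its halves $A\ni i$ and $B\ni j$. Given that $I$ is final, the move from $i$ to $j$ has probability
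$$\frac{w_j}{\max(w(A),w(B))}\,\rho,$$
where $\rho$ is the probability that $J$ is never replaced after $A\cup B$ is formed. Since $\rho$ depends only on $A\cup B$ and $I$, multiplying by $w_i$ gives an expression symmetric in $i$ and $j$. Summing over $I$ proves the identity in (a). Reversibility follows since $\Phi$ preserves volume.

For (b), start from $0$ and always extend to the right. The final block is some $I=A_k\cup B_k$ with $s(I)\ge1/2$. For $i\in A_k$ and $j\in B_k$ we have $\rho=1$, which gives the bound.

For (c), start from the heavier of the indices $0$ and $1$. With positive probability, $\{0,1\}$ is final and $J$ is not replaced. □

REMARK. Lemma 2 also holds if $J$ is drawn from the whole final block in proportion to the weights. Sections 4 and 6 use the selection rule only through Lemma 2, so they cover this multinomial variant too.

**4. Convergence for general targets.** We first show that the chain can always leave a null set. Given $z$ and a linear subspace $V\subseteq\mathbf R^d$, let
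$$V_j=Dq_j(z)(V\times\mathbf R^d).$$
If the current position can be varied in the directions $V$, then the position after a move with index $j$ can be varied in the directions $V_j$.

LEMMA 3. *For every $j$, we have $\dim V_j\ge\dim V$. If equality holds, then $V_{j+1}=\mathbf R^d$, and $\partial_pq_j(z)\,\nu=0$ for every $\nu\perp V$. Consequently, every $B_k$ contains an index $j$ with $\dim V_j\ge\min(d,\dim V+1)$.*

PROOF. The space $D\Phi^j(z)(V\times\mathbf R^d)$ has dimension $\dim V+d$ and lies in $V_j\times\mathbf R^d$. This gives the inequality. In the case of equality,
$$D\Phi^j(z)(V\times\mathbf R^d)=V_j\times\mathbf R^d.$$
The right side contains $\{0\}\times\mathbf R^d$, so $V_{j+1}=\mathbf R^d$ by (1). Taking symplectic complements gives $D\Phi^j(z)(\{0\}\times V^\perp)=\{0\}\times V_j^\perp$, which proves the assertion about $\nu$. Finally, $B_1=\{1\}$ and $V_1=\mathbf R^d$, while every other $B_k$ contains two consecutive integers. □

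For $\mathbf j=(j_1,\dots,j_n)$ and $\mathbf p=(p^1,\dots,p^n)$, let $\Psi_{\mathbf j}(x,\mathbf p)$ be the position reached from $x$ using these indices and momenta. Suppose that the derivative with respect to the momenta has image $V$ after $n-1$ moves. By the chain rule, it has image $V_{j_n}$ after $n$ moves. This leads to a counterpart of Lemma 10 of [12].

PROPOSITION 4. *For each compact $C$, there are $c>0$ and $c'<\infty$ with the following property. For every $x\in C$, there is a measure $\mu_x$ of mass $c$ with $\mu_x\le P^d(x,\cdot)$ and $\mu_x\le c'\pi$.*

PROOF. Let $\Gamma$ be the set of $(p^1,\dots,p^d)$ with all $|p^n|\le1$. For $\mathbf j\in\{1,\dots,N\}^d$, let $D_{\mathbf j}(x,\mathbf p)$ be the largest modulus of a $d\times d$ minor of $\partial_{\mathbf p}\Psi_{\mathbf j}$. This function is continuous.

A *plan* assigns one of $B_1,\dots,B_K$ to each sequence of length less than $d$ in $\{1,\dots,N\}$. Say that $\mathbf j$ *follows* the plan if each $j_n$ lies in the set assigned to $(j_1,\dots,j_{n-1})$. Apply Lemma 3 $d$ times, starting from $V=\{0\}$. For every plan and every $(x,\mathbf p)$, this gives a sequence $\mathbf j$ following the plan with $D_{\mathbf j}(x,\mathbf p)>0$. There are finitely many plans. So by compactness we can always achieve $D_{\mathbf j}\ge\sigma$ on $C\times\Gamma$, for some fixed $\sigma>0$.

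Given $(x,\mathbf p)\in C\times\Gamma$, use the plan which assigns $B_{k(z)}$ at each step, where $z$ is the position reached so far together with the next momentum. The relevant weights are bounded above and away from zero on $C\times\Gamma$. By Lemma 2(b), every sequence following this plan has conditional probability at least some fixed $\beta>0$, given the momenta.

We may therefore define $\mathbf j(x,\mathbf p)$ as the lexicographically first sequence with $D_{\mathbf j}\ge\sigma$ and with conditional probability at least $\beta$. Let $\mu_x$ be $\beta$ times the image of Gaussian measure, restricted to $\Gamma$, under $\mathbf p\mapsto\Psi_{\mathbf j(x,\mathbf p)}(x,\mathbf p)$. Then $\mu_x\le P^d(x,\cdot)$, and its mass is a positive constant.

For each $\mathbf j$, consider the compact set $\{D_{\mathbf j}\ge\sigma\}\cap(C\times\Gamma)$. By the inverse function theorem, it has a finite open cover on each member of which replacing $d$ of the momentum coordinates by $\Psi_{\mathbf j}$ is a diffeomorphism, with Jacobian at least $\sigma/2$ in modulus. The other momentum coordinates are bounded. Changing variables with $x$ fixed gives $\mu_x\le c''\lambda$, uniformly over $x\in C$. All the $\mu_x$ are carried by one compact set, on which the density of $\pi$ is bounded away from zero. □

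We next exclude invariant sets and period two. Although the sampler may be unable to move from $q_0$ to $q_1$, Lemma 2(b) then supplies a third point to which it can move from both.

LEMMA 5. *Let $X_0\sim\pi$.*

(a) *If $f(X_1)=f(X_0)$ almost surely, then $f$ is constant almost everywhere.*

(b) *There is no $f:\mathbf R^d\to\{-1,1\}$ with $f(X_1)=-f(X_0)$ almost surely.*

PROOF. Suppose that $f(X_1)=\epsilon f(X_0)$ almost surely, where $\epsilon=\pm1$. For $z$ outside a Lebesgue null set, we then have $f(q_j)=\epsilon f(q_0)$ whenever $\alpha_j(z)>0$. Since $\Phi$ preserves volume, we may take this null set to be $\Phi$-invariant. Let $z$ lie outside it.

If $k(z)=1$, then $f(q_1)=\epsilon f(q_0)$. If $k=k(z)\ge2$, then $0,1\in A_k$, so $\epsilon f(q_0)=f(q_j)=\epsilon f(q_1)$ for $j\in B_k$. When $\epsilon=1$, both cases give $f(q_0)=f(q_1)$. As $z\mapsto(q_0,q_1)$ is a diffeomorphism of $\mathbf R^{2d}$, this proves (a).

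Now let $f$ be as in (b). For almost every $z$ with $f(q_0)\ne f(q_1)$, we must have $k(z)=1$. Also $\alpha_0(z)=\alpha_0(z_1)=0$, because $f\ne-f$. Lemma 2(c) then gives $w_0=w_1$.

Let $S_\pm$ be the support of the restriction of $\lambda$ to $\{f=\pm1\}$. By continuity, $w_0=w_1$ whenever $(q_0,q_1)$ lies in $S_+\times S_-$ or $S_-\times S_+$. The closed sets $S_\pm$ cover $\mathbf R^d$, and both are nonempty by stationarity. So they share a point $x$, and $w_0=w_1$ for $(q_0,q_1)=(x,y)$ with $y$ arbitrary. By (1), this says
$$U(y)-U(x)-\tfrac12(y-x)\cdot\big(\nabla U(x)+\nabla U(y)\big)+\tfrac{h^2}{8}\big(|\nabla U(y)|^2-|\nabla U(x)|^2\big)=0.$$
Put $u(y)=U(y)-U(x)-\nabla U(x)\cdot(y-x)$ and $y_*=x+\frac{h^2}2\nabla U(x)$. The equation becomes
$$(y-y_*)\cdot\nabla u(y)-2u(y)=\tfrac{h^2}4|\nabla u(y)|^2.$$
For a unit vector $\theta$, let $g(t)=e^{-2t}u(y_*+e^t\theta)$. Then
$$g'=\tfrac{h^2}4e^{-2t}|\nabla u|^2\ge\tfrac{h^2}4(g'+2g)^2.$$
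In particular $g'\ge0$. If $g(t_0)>0$, then $g'\ge h^2g^2$ for $t\ge t_0$, and $g$ blows up in finite time, which is impossible. Hence $u\le0$ everywhere. Thus $U$ lies below an affine function, contradicting $\int e^{-U}<\infty$. □

We can now prove our first main result.

THEOREM 6. *For every $C^2$ potential $U$ with $\int e^{-U}<\infty$, every $h>0$, every $K\ge1$ and every U-turn criterion, NUTS is $\phi$-irreducible with $\phi=\lambda$, it is aperiodic, and all compact sets are small. In particular, $\|P^n(x,\cdot)-\pi\|\to0$ for almost every $x$.*

PROOF. Suppose that $P(x,Z)=1$ for all $x\in Z$. Then $\mathbf 1_Z(X_1)\ge\mathbf 1_Z(X_0)$ almost surely, with equality under stationarity. So $\pi(Z)\in\{0,1\}$ by Lemma 5(a).

Let $\lambda(A)>0$, and apply this to $Z=\{x:P^n(x,A)=0\text{ for all }n\ge0\}$. Since $Z$ misses $A$, it is null. By Proposition 4, $P^d(x,Z^C)>0$ for every $x$. Hence $A$ can be reached from every $x$.

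Suppose the chain moves cyclically through $D\ge2$ sets. By the first paragraph their union has full measure, and reversibility forces $D=2$. This contradicts Lemma 5(b).

Given a compact $C$, take $c,c'$ from Proposition 4. By Proposition 1(c), some small set $S$ has $c'\pi(S^C)\le c/2$. Then $P^d(x,S)\ge c/2$ on $C$, so $C$ is small. The last assertion is Proposition 1(a). □

From the remaining starting points, the only possible failure is escape to infinity. This link between Harris recurrence and non-evanescence is familiar from [11], Chapter 9, and is used for the zigzag process in [3].

THEOREM 7. *In the setting of Theorem 6, for every $x\in\mathbf R^d$,*
$$\lim_{n\to\infty}\|P^n(x,\cdot)-\pi\|=\mathbf P_x[\,|X_n|\to\infty\,].$$

PROOF. Call the right side $e(x)$. A stationary sequence has probability zero of tending to infinity, so $G_0=G\cap\{e=0\}$ has full measure. Let $\tau=\inf\{n\ge0:X_n\in G_0\}$.

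By Proposition 4, $\mathbf P_y[\tau\le d]$ is bounded away from zero on each ball. By Lévy's zero-one law, $\tau<\infty$ almost surely on the event that some ball is visited infinitely often. Conversely, by the strong Markov property, the chain almost surely does not tend to infinity if $\tau<\infty$. Hence $\mathbf P_x[\tau=\infty]=e(x)$.

It follows that $P^n(x,G_0^C)\ge e(x)$, which gives the lower bound. Conditioning on $(\tau,X_\tau)$ and using dominated convergence, we see that $\mathbf P_x[X_n\in\cdot\,,\tau\le n]$ tends to $(1-e(x))\pi$ in total variation. This gives the upper bound. □

**5. Failure of Harris recurrence.** It is natural to hope that the limit in Theorem 7 always vanishes, at least for analytic targets. It does not. As in Example 9 of [12], the chain can run to infinity along a line in the plane. There, the density is not integrable along the line. Our density is a product, so it is integrable along every coordinate line, and a different mechanism is needed.

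The second coordinate will return to zero after exactly three leapfrog steps, sometimes losing much kinetic energy on the way. This energy helps the first coordinate to climb through a tree of wells.

EXAMPLE 8. *Let $h=1$ and $K\ge2$, and use criterion (2). There is a real-analytic potential $U(x,y)=U_1(x)+U_2(y)$ on $\mathbf R^2$, with $\int e^{-U}<\infty$, for which NUTS is not Harris recurrent. Indeed, for each $n\ge1$ there are uncountably many starting points from which the chain stays on the line $\{y=0\}$ forever with probability at least $1-(2/3)^n$.*

PROOF. Let $M=10^8$, and choose an integer $m$ with $\Delta:=\log(2m)\ge M^2/2$. Put
$$\delta=\frac1{m+1},\qquad\Lambda=\frac4\delta,\qquad\kappa=\frac1{\Lambda^2-1},\qquad\varepsilon_n=\frac{\kappa\,2^{-n}}{10},\qquad\rho_n=Q^{\max(1,n-1)}.$$
Here $Q$ is a sufficiently large constant, depending only on $K$, $M$ and $m$. The leapfrog map acts on the two coordinates separately. We write $(p,t)$ for the initial momentum.

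*Step 1: the second coordinate.* Let $\theta=\log M$, and choose $U_2$ with $U_2'(y)=2y-F_2(y)$, where
$$F_2(y)=-y\cosh\theta+\sqrt{1+y^2\sinh^2\theta}.$$
The map $F_2$ sends $\sinh s/\sinh\theta$ to $\sinh(\theta-s)/\sinh\theta$. So it is a decreasing analytic involution, and $U_2''\ge2$. If $y_0=0$, then (1) gives $y_1=t+\frac12$ and $y_2=F_2(y_1)$, so $y_3=F_2(y_2)-y_1=0$. By time reversal,
$$y_3=y_{-3}=0\qquad\text{for all }t.\tag{3}$$
The momentum at index $3$ is $t_3=\frac12-F_2(t+\frac12)$. Since $-y/M\le F_2(y)\le1$ for $y\ge0$,
$$|t_3|\le2\qquad\text{for }0\le t\le M.\tag{4}$$

*Step 2: a model for the first coordinate.* Take the rooted tree in which each vertex has $m$ children, and let $|v|\geq 0$ be the level of the vertex $v$. Number the vertices $i(v)=1,2,\dots$, level by level, and put
$$a_v=Q^{2i(v)},\qquad c_v=-Q^{2i(v)+1}.$$
The *well* of $v$ is $W_v=c_v+[0,1]$. To the neighbours $v'$ of $v$, assign disjoint open subintervals of $(1,2)$ of length $\delta$, with centres $\omega_{vv'}$. Their translates by $a_v$ are the *gates* of $v$. Points in no well or gate are *free*. Define
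$$F_0(x)=\begin{cases}2a_v,&x\in W_v,\\ c_v+a_{v'}+\omega_{v'v}+\Lambda\xi,&x=a_v+\omega_{vv'}+\xi,\ |\xi|<\delta/2,\\ 3x,&x\text{ free}.\end{cases}$$
The *model orbit* from $x_0=c_v+r\in W_v$ is given by (1) with $F=F_0$. Thus $x_{\pm1}=a_v\pm p$.

Let $p=\omega_{vv'}+\xi$ with $|\xi|<\delta/2$. Then $x_2=a_{v'}+\omega_{v'v}+\xi'$, where $\xi'=\Lambda\xi-r$. If also $|\xi'|<\delta/2$, then $x_3=c_{v'}+r'$, where $r'=\Lambda\xi'-\xi$. Solving these relations gives
$$\xi=\kappa(r'+\Lambda r),\qquad\xi'=\kappa(r+\Lambda r').$$
For $r,r'\in[0,1]$, both values lie in $[0,1/(\Lambda-1)]\subset[0,\delta/2)$. So there is an interval $E_{v'}\subset(1,2)$ of length $\kappa$, depending on $x_0$, which $p\mapsto x_3$ maps affinely onto $W_{v'}$. For $p\in E_{v'}$, the momentum at index $3$ is $a_{v'}-x_2\in(-2,-1)$.

*Step 3: the other model orbits.* Let $|v|=n$, $x_0\in W_v$ and $|p|\le\rho_n$. We claim the following for $0<|j|\le N$.

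(i) We have $|x_j|\ge\rho_n^2/4$, and $|x_j|$ is bounded in terms of $v$.

(ii) The point $x_j$ lies in a well only if $j=\pm3$ and $\pm p\in E_{v'}$ for a neighbour $v'$ of $v$, with matching signs.

(iii) The map $p\mapsto x_j$ is piecewise affine, with slopes of modulus at least $1$. The number of pieces is bounded independently of $x_0$.

By time reversal we may take $j>0$. Call the numbers $a_u,c_u$ *generators*. A *word* is a nonzero formal integer combination, with coefficients of modulus at most $L=8^N$, of the generators of vertices within distance two of $v$. These generators have modulus at least $\rho_n^2$, and the moduli of all generators are distinct powers of $Q$. So for large $Q$, the value of a word is at distance at least $\rho_n^2/2$ from zero, and from every generator other than the word itself. A point within $L\rho_n$ of a word is therefore free, unless the word is a generator and the point is in the associated well or gates.

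We track each $x_j$ by a word, starting from $c_v$ and $a_v$, by dropping the terms $\omega_{v'v}+\Lambda\xi$ from the recursion. The errors satisfy $|e_{j+1}|\le3|e_j|+|e_{j-1}|+4$, so $|e_j|\le8^j\rho_n$. The coefficients are likewise at most $8^j$. Up to and including the first free point, the words form one of the lists
$$\begin{aligned}&c_v,\ a_v;\\&c_v,\ a_v,\ a_{v'};\\&c_v,\ a_v,\ a_{v'},\ c_{v'}+a_{v''}-a_v;\\&c_v,\ a_v,\ a_{v'},\ c_{v'},\ a_{v'},\end{aligned}$$
truncated at index $N$ if necessary. Here $v'$ is a neighbour of $v$, and $v''$ is a neighbour of $v'$, possibly $v$ itself. The last list occurs exactly when $p\in E_{v'}$. In that case $x_4=2a_{v'}-x_2$ lies just to the left of $a_{v'}$, and so is free.

In each list, some generator has coefficients $0,1$ in the last two words. Under the recursion $x_{j+1}=3x_j-x_{j-1}$, its coefficient continues $3,8,21,\dots$. Inductively, all later combinations are nonzero and are not generators, so all later points are free. This proves (i) and (ii).

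The list which occurs is decided by whether $x_1,x_2,x_3$ lie in finitely many given intervals. This bounds the number of pieces in (iii). The slopes satisfy $s_0=0$, $s_1=1$ and $s_{j+1}=F_0'(x_j)s_j-s_{j-1}$. For the first three lists, $F_0'(x_j)\ge3$ for $j\geq 1$, so the slopes increase. For the last list they are
$$1,\quad\Lambda,\quad\Lambda^2-1,\quad-\Lambda,\quad-3\Lambda-\Lambda^2+1,$$
and then increase in modulus. This proves (iii).

*Step 4: an analytic potential.* Choose a locally finite set $\Sigma\subset\mathbf R$ containing the endpoints of all wells and gates. On each component of $\mathbf R\setminus\Sigma$, let $U_0$ be a primitive of $2x-F_0(x)$. By making the components short and choosing the constants of integration separately, we arrange that, off $\Sigma$,
$$|v|\Delta\le U_0\le|v|\Delta+1\ \text{ on }W_v,\qquad U_0(x)\ge x^2\ \text{ outside the wells}.$$
Since $\sum_nm^ne^{-n\Delta}=2$, we have $\int e^{-U_0}<\infty$. Choose open sets $O_v\subset W_v$, with closures disjoint from $\Sigma$, such that $\lambda(W_v\setminus O_v)\le\varepsilon_{|v|+1}$.

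Let $x_0\in O_v$ with $|v|=n$, and let $0<\eta_v\le1/2$. Call $p$ *regular* if the following hold:

- $|p|\le\rho_n$;
- each $x_j$ with $|j|\le N$ is at distance at least $2\eta_v$ from $\Sigma$;
- if $x_3$ or $x_{-3}$ lies in a well $W_{v'}$, then it is at distance at least $2\eta_v$ from the complement of $O_{v'}$.

For large $Q$, the first condition fails with probability at most $\varepsilon_n$, for all $n$. By (i) and (iii), the additional probability that the second fails tends to zero with $\eta_v$, uniformly in $x_0$. By (ii), the additional probability that the third fails is at most $2(m+1)\kappa\varepsilon_n+o(1)$, also uniformly, and $2(m+1)\kappa<1$. We can thus fix $\eta_v$ so that
$$\mathbf P[p\text{ is not regular}]\le3\varepsilon_n\qquad\text{for all }x_0\in O_v.\tag{5}$$

Let $Z_v$ be the closure of the union of the intervals $[x_j-\eta_v,x_j+\eta_v]$, over $x_0\in O_v$, regular $p$ and $|j|\le N$. It is compact and misses $\Sigma$. By (i), the family $\{Z_v\}$ is locally finite. On each of these intervals, $F_0$ is affine with slope at most $\Lambda$. By induction in (1), there is therefore $\zeta_v\in(0,1/2]$ with the following property. If
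$$|U_1-U_0|+|U_1'-U_0'|\le\zeta_v\quad\text{on }Z_v,\tag{6}$$
then for $x_0\in O_v$, regular $p$ and $|j|\le N$, the leapfrog positions and momenta for $U_1$ are within $\eta_v$ of those of the model.

Around each point of $\Sigma$, interpolate smoothly between the two adjacent quadratic pieces of $U_0$. Use disjoint intervals which miss $\bigcup_vZ_v$, and which are so short that the resulting smooth function $U_*$ still has $\int e^{-U_*}<\infty$. Whitney's approximation theorem ([14], Lemma 6) gives, for any positive continuous function $\zeta$, a real-analytic $U_1$ with $|U_1-U_*|+|U_1'-U_*'|\le\zeta$ everywhere. Take $\zeta\le1$, with $\zeta\le\zeta_v$ on $Z_v$. Then (6) holds for all $v$, and $\int e^{-U_1}<\infty$.

*Step 5: transition probabilities.* Let $S_n=\bigcup_{|v|=n}O_v\times\{0\}$, and start the chain at $(x_0,0)$ with $x_0\in O_v$ and $|v|=n$. Suppose that $p$ is regular, that $|t|\le\rho_n$, and that the model point $x_j$ is not in a well, where $|j|\le N$. By (i) and (6),
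$$\frac{w_j}{w_0}\le\exp\Big(-\big(\tfrac14\rho_n^2-1\big)^2+\rho_n^2+n\Delta+2+U_2(0)-\min U_2\Big)\le\frac{\varepsilon_n}{2N}\tag{7}$$
for all $n$, provided that $Q$ is large.

Let $\mathcal B$ be the event that $p$ is not regular, or $|t|>\rho_n$, or $x_J$ is not in a well. By (5), (7) and Lemma 2(a),
$$\mathbf P[\mathcal B]\le5\varepsilon_n=\kappa2^{-n-1}.\tag{8}$$
Outside $\mathcal B$, (ii) and (3) leave two possibilities. Either $J=0$, or else $J=\pm3$, $\pm p\in E_{v'}$ and $X_1\in O_{v'}\times\{0\}$ for a neighbour $v'$. Writing $\gamma$ for the standard normal density, we obtain for $n\ge1$
$$\mathbf P[\mathcal B^C,\ X_1\in S_{n-1}]\le2\kappa\gamma(1)\le\kappa/2.\tag{9}$$

Now let $p\in E_{v'}$ be regular, with $v'$ a child of $v$, and let $0\le t\le M$. On the block $\{0,1\}$, the first coordinate has displacement at least $Q$ and both momenta at least $1/2$. On $\{2,3\}$, it has displacement at most $-Q$ and both momenta at most $-1/2$. The contributions of the second coordinate to (2) are bounded in terms of $M$. So for large $Q$, neither block turns.

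The first momentum at index $3$ has modulus at most $5/2$, and $U_1$ increases by at most $\Delta+2$ from index $0$ to index $3$. Together with (4), this gives
$$w_3/w_0\ge e^{-\Delta-8+t^2/2},$$
and the right side is at most $1$. Also $w_1+w_2\le w_0$ by (7). With probability $1/4$, the first two extensions are to the right. Hence the probability that $J=3$ after two extensions is at least
$$\frac14\cdot\frac{w_3}{2w_0+w_3}\ge\frac1{12}e^{-\Delta-8+t^2/2}.$$
In that case $J$ cannot return to $0$, so outside $\mathcal B$ its final value is $3$. Integrate over $p$ and $t$, and use (5), (8) and $me^{-\Delta}=1/2$. Since $M=10^8$,
$$\mathbf P[\mathcal B^C,\ X_1\in S_{n+1}]\ge m\kappa\gamma(2)\cdot\frac{M\gamma(0)e^{-\Delta-8}}{12}-8\varepsilon_n\ge3\kappa.\tag{10}$$

*Step 6: conclusion.* Let $f=(2/3)^n$ on $S_n$, and $f=1$ outside $S=\bigcup_nS_n$. On $S_n$ with $n\ge1$, (8)–(10) give
$$Pf-f\le(2/3)^n\kappa\big(-1+\tfrac14+\tfrac12\big)<0.$$
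Elsewhere $Pf\le1=f$. So $f(X_k)$ is a nonnegative supermartingale. By the maximal inequality, the chain started in $S_n$ ever leaves $S$ with probability at most $(2/3)^n$. Since $S\subset\{y=0\}$ is null, the chain is not Harris recurrent. □

**6. Conditions for Harris recurrence.** Example 8 relies on the identity (3), in which a position forgets one component of the momentum. We now show that, for analytic targets, this is the only source of trouble and that it is rare. Analyticity was also used, for the purpose of proving irreducibility, in [6].

DEFINITION 9. A step size $h$ is *resonant* for $U$ if there are $j\ge1$, $x\in\mathbf R^d$ and a unit vector $\nu$ such that
$$\partial_pq_j(x,p)\,\nu=0\qquad\text{for all }p\in\mathbf R^d.\tag{11}$$

Necessarily $j\ge2$, since $\partial_pq_1$ is $h$ times the identity. The next lemma plays the role of Corollary 11 of [12], with "$d$ moves" in place of "a move in every coordinate."

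LEMMA 10. *Let $U$ be real-analytic, and suppose that $h$ is not resonant. If $\lambda(A)=0$, then for all $x$ and $n$,*
$$\mathbf P_x[X_n\in A]\le\mathbf P_x[\text{fewer than $d$ of the first $n$ selected indices are nonzero}].$$

PROOF. Fix $x$, and let $r(\mathbf j)$ be the maximum over $\mathbf p$ of the rank of $\partial_{\mathbf p}\Psi_{\mathbf j}(x,\mathbf p)$. By Lemma 3, appending an index never decreases $r$. We claim that appending $j\ne0$ increases it if $r(\mathbf j)<d$.

Choose $\mathbf p$ attaining the maximum. Let $V$ be the image of the derivative there, and let $x'=\Psi_{\mathbf j}(x,\mathbf p)$. If $r$ does not increase, then $\dim V_j=\dim V$ at $z=(x',p)$ for every $p$. By Lemma 3, any fixed unit vector $\nu\perp V$ satisfies $\partial_pq_j(x',p)\nu=0$ for every $p$. Using time reversal if $j<0$, we see that $h$ is resonant. This proves the claim.

So if $\mathbf j$ has at least $d$ nonzero entries, some $d\times d$ minor of $\partial_{\mathbf p}\Psi_{\mathbf j}(x,\cdot)$ is not identically zero. Being analytic, it is nonzero almost everywhere. Thus $\Psi_{\mathbf j}(x,\cdot)$ is a submersion off a null set, and the preimage of $A$ is null. Summing over the finitely many such $\mathbf j$ of length $n$ gives the result. □

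To count resonances, we use the classical fact that leapfrog orbits are critical points of a discrete action (see, e.g., [9]). For $s=h^2$, put
$$T=\frac12\sum_{k=0}^{j-1}|q_{k+1}-q_k|^2,\qquad Y=\sum_{k=1}^{j-1}U(q_k),\qquad\mathcal A=T-sY.$$
By (1), $\partial\mathcal A/\partial q_k=0$ along an orbit for $0<k<j$.

Suppose that (11) holds, and consider the orbits from $(x,t\nu)$ for $t\in\mathbf R$. Neither $q_0$ nor $q_j$ depends on $t$, while $|q_1-q_0|\to\infty$ as $t\to\infty$. Hence
$$\mathcal A\text{ does not depend on }t,\qquad\text{and}\qquad T\to\infty\text{ as }t\to\infty.\tag{12}$$

PROPOSITION 11. *A real-analytic potential has at most countably many resonant step sizes.*

PROOF. Fix $j$. By analyticity in $p$, the triples $(h,x,\nu)$ satisfying (11) with $|\nu|=1$ form the zero set of the real-analytic function
$$(|\nu|^2-1)^2+\int_{|p|\le1}|\partial_pq_j(x,p)\nu|^2\,dp$$
on $(0,\infty)\times\mathbf R^{2d}$. By Łojasiewicz's stratification theorem, the zero set of a real-analytic function is a countable union of connected analytic submanifolds (see [4], Section 2). It suffices to show that $h$ is constant on each of them.

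If not, the differential of $h$ on one of them is nonzero somewhere. So there is a smooth curve $(\sqrt s,x(s),\nu(s))$ of such triples, with $s$ ranging over an open interval. Consider the orbit with step size $\sqrt s$ from $(x(s),t\nu(s))$. By (11) and (12), its endpoint $q_j=\bar x(s)$ and its action $\mathcal A(s)$ are smooth functions of $s$ alone.

Differentiate the action in $s$ with $t$ fixed. The interior points contribute nothing, so
$$\mathcal A'(s)=-Y-(q_1-q_0)\cdot x'(s)+(q_j-q_{j-1})\cdot\bar x'(s).$$
Substituting into $T=\mathcal A+sY$ gives
$$T=\mathcal A(s)-s\mathcal A'(s)-s(q_1-q_0)\cdot x'(s)+s(q_j-q_{j-1})\cdot\bar x'(s).$$
For fixed $s$, this yields $T\le C(1+\sqrt T)$ with $C$ independent of $t$. So $T$ is bounded, contradicting (12). □

This gives our second main result.

THEOREM 12. *Let $U$ be real-analytic with $\int e^{-U}<\infty$. For every nonresonant $h$, and hence for all but countably many $h>0$, NUTS is Harris recurrent for every $K$ and every U-turn criterion. For such $h$, we have $\|P^n(x,\cdot)-\pi\|\to0$ for every $x\in\mathbf R^d$.*

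PROOF. By Lemma 2(b), a nonzero index has positive probability at every state. The index zero leaves the state unchanged. So, almost surely, infinitely many selected indices are nonzero. By Lemma 10, $\mathbf P_x[X_n\in A]\to0$ for every null set $A$. Now apply Theorem 6 and Proposition 1(b). □

By Example 8, the exceptional set cannot be removed in general. It is empty, however, when the potential grows more slowly or more quickly than every quadratic.

COROLLARY 13. *Let $U$ be real-analytic. Suppose that, as $|x|\to\infty$, either $\limsup U(x)/|x|^2\le0$ or $U(x)/|x|^2\to\infty$. Then NUTS is Harris recurrent for every $h$.*

PROOF. Suppose that $h$ is resonant, and consider the orbits in (12). Their endpoints are fixed, so $T$ is comparable to $\sum_{k=1}^{j-1}|q_k|^2$ as $t\to\infty$. In the first case, $\limsup Y/T\le0$. In the second, $Y/T\to\infty$. But (12) gives $Y/T\to h^{-2}$. So no step size is resonant, and Theorem 12 applies. □

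The first case includes all analytic potentials with Hessian vanishing at infinity, as in [6]. The second includes coercive quartic potentials such as $|x|^4-|x|^2$, whose gradients are not Lipschitz.

We next show that two dimensions are needed in Example 8.

PROPOSITION 14. *If $d=1$ and $U$ is real-analytic, then NUTS is Harris recurrent for every $h$.*

PROOF. Let $\ell_x=\{x\}\times\mathbf R$, and call $j$ *singular* at $x$ if $q_j(x,\cdot)$ is constant. By analyticity, a move with a nonsingular index lands almost surely in the full-measure set $G$.

Fix $x$. Suppose that some nonzero index is singular at $x$. Let $m$ be the least positive one, with $q_m(x,\cdot)\equiv y$. Then $\Phi^m\ell_x$ is a nondegenerate interval in $\ell_y$, on which $q_{-m}=x$. By analyticity, $\Phi^m\ell_x=\ell_y$. Time reversal gives $\Phi^{-m}\ell_x=\ell_y$ too, so $\Phi^{2m}\ell_x=\ell_x$. Every $\Phi^j\ell_x$ therefore equals $\Phi^i\ell_x$ for some $|i|\le m$. By the minimality of $m$, singular moves from $x$ or $y$ lead only to $x$ or $y$. If no nonzero index is singular at $x$, the same conclusion holds with $y=x$.

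Almost surely, then, the chain either stays in $\{x,y\}$ or reaches $G$. By Theorem 7, it has probability zero of tending to infinity from a point of $G$. So the same is true from $x$, and Theorem 7 gives $x\in G$. □

Without analyticity, an upper bound on the Hessian suffices if trajectories are short.

PROPOSITION 15. *Let $U$ be $C^2$, and suppose that all eigenvalues of $\nabla^2U$ are everywhere at most $4/(hN)^2$. Then NUTS is Harris recurrent.*

PROOF. Let $\xi_k=\partial_pq_k(z)\nu$ with $\nu\ne0$, so that $\xi_0=0$ and $\xi_1=h\nu$. Suppose that $\xi_j=0$ for some $1\le j\le N$, and put $R=\sum_{k=0}^{j-1}|\xi_{k+1}-\xi_k|^2>0$. For $0<k<j$ we have $2|\xi_k|\le\sum_{i=0}^{j-1}|\xi_{i+1}-\xi_i|$, so $|\xi_k|^2\le jR/4$. Differentiating (1) and summing by parts,
$$R=h^2\sum_{k=1}^{j-1}\xi_k\cdot\nabla^2U(q_k)\xi_k\le\frac{j(j-1)}{N^2}R<R,$$
a contradiction.

By time reversal, $\partial_pq_j$ is therefore everywhere invertible for $0<|j|\le N$. The first move with a nonzero index occurs almost surely, and almost surely lands outside any given null set. The result follows from Theorem 6 and Proposition 1(b). □

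Theorems 6 and 7 hold for every $C^2$ target, but our proof of Theorem 12 uses analyticity both to raise the rank and to count resonances. We do not know whether it is needed.

OPEN PROBLEM 1. If $U$ is only $C^\infty$, is NUTS Harris recurrent for Lebesgue-almost every $h$?

Also, the potential in Example 8 oscillates violently, unlike those met in applications.

OPEN PROBLEM 2. If $U$ is convex with bounded Hessian, is NUTS Harris recurrent for every $h$?
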